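\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fd}{\dim_\mathrm{F}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
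\numberwithin{equation}{section}

\title{On the optimal Fourier decay of measures on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact threshold for Fourier decay on graphs: for a regular majorant $\phi$, the graph of some function $[0,1]^n\to\R^d$ carries a probability measure with $|\widehat\mu(\zeta)|\lesssim\phi(|\zeta|)$ if and only if $\int^\infty\phi(r)^2r^{n-1}\,dr=\infty$. We show that the graph of fractional Brownian motion over any compact set $E\subset\R^n$ has the same Fourier dimension as $E$, and we find the exact order of decay of its natural measure over $[0,1]$. We also answer two questions of Fraser, Orponen and Sahlsten on attainable and prevalent Fourier dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fastest Fourier decay that a measure living on a graph can have. For a non-empty compact set $E\subset\R^n$ and a function $f\colon E\to\R^d$, we write
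$$G_f:=\{(x,f(x)):x\in E\}\subset\R^{n+d}.$$
We say that a measure $\mu$ on $\R^m$ has \emph{decay $s$} if $|\widehat\mu(\zeta)|\le C(1+|\zeta|)^{-s/2}$ for some constant $C$. The \emph{Fourier dimension} $\Fd K$ of a set $K\subset\R^m$ is the supremum of those $s\in[0,m]$ for which $K$ carries a probability measure with decay $s$.

Fraser, Orponen and Sahlsten \cite[Theorem 1.1]{FOS} proved that $\Fd G_f\le1$ for every function $f\colon[0,1]\to\R$. Thus the rate $|\zeta|^{-1/2-\epsilon}$ is impossible on a planar graph, whereas the rate $|\zeta|^{-1/2}$ occurs on a parabola. One might guess that the parabola is extremal. Our first main result shows that it is not, and locates the true threshold in all dimensions.

Call a non-increasing function $\phi\colon[0,\infty)\to(0,\infty)$ \emph{doubling} if $\phi(2r)\ge c\phi(r)$ for some $c>0$ and all $r$. Call it \emph{regular} if, in addition, $r^{(n+1)/2}\phi(r)\to\infty$ as $r\to\infty$. This covers all non-increasing functions of the form $r^{-n/2}L(r)$ with $L$ slowly varying.

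\begin{theorem}\label{threshold}
Let $n,d\ge1$ and let $\phi$ be regular. The following are equivalent.
\begin{itemize}
\item[(i)] The graph of some function $f\colon[0,1]^n\to\R^d$ carries a probability measure $\mu$ with $|\widehat\mu(\zeta)|\le C\phi(|\zeta|)$ for some $C$ and all $\zeta\in\R^{n+d}$.
\item[(ii)] The same holds with $f$ continuous.
\item[(iii)] $\int_1^\infty\phi(r)^2r^{n-1}\,dr=\infty$.
\end{itemize}
The implication from {\rm(i)} to {\rm(iii)} holds for every non-increasing $\phi$.
\end{theorem}

For example, the rate $|\zeta|^{-1/2}(\log|\zeta|)^{-a}$ occurs on a planar graph exactly when $a\le1/2$. The threshold does not depend on $d$. This is quite unlike the smooth situation, since a smooth curve in $\R^{1+d}$ has Fourier dimension at most $4/(d+2)$, see Fraser \cite{Fr}. Some regularity of $\phi$ is indispensable, see Section \ref{regularity}. The model for Theorem \ref{threshold} is the theorem of Ivashev-Musatov \cite{IM} on singular measures on the circle, developed further by K\"orner \cite{Ko}. From that theory we borrow the idea of composing a periodic bump with a rapidly accelerating phase.

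Theorem \ref{threshold} excludes decay $s>n$ on a graph. Projecting to $\R^n$, we therefore get
\begin{equation}\label{upper}
\Fd G_f\le\Fd E\qquad\text{for all } f\colon E\to\R^d,
\end{equation}
which for $n=d=1$ is in \cite[Section 4.1]{FOS}. It was conjectured in \cite{FOS} that the graph of fractional Brownian motion over $[0,1]$ has Fourier dimension one. This was proved by Fraser and Sahlsten \cite{FS} for Hurst index $H=1/2$, by Lai and Lee \cite{LL} for $H>1/2$, and by Lee and Tindel \cite{LT} for $H<1/2$. These proofs use Lebesgue measure on an interval and the ordering of time. In several parameters, Fraser and de Orellana \cite{FdO} have studied the additive Brownian sheet. Our second main result says that fractional Brownian motion attains \eqref{upper} over every compact set and in every dimension.

\begin{theorem}\label{fbm}
Let $n,d\ge1$, and let $B\colon\R^n\to\R^d$ be fractional Brownian motion with Hurst index $0<H<1$. For every non-empty compact set $E\subset\R^n$, almost surely,
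$$\Fd G_{B|_E}=\Fd E.$$
\end{theorem}

The proof is short, and does not rely on \cite{FS,LL,LT}. As in \cite{FS} we use It\^o's formula, but our martingale is indexed by scale instead of time. Martingales in scale are a familiar tool for the Fourier decay of random Cantor measures and multiplicative chaos, see for instance \cite{SS,OV}.

The same martingale gives more than the dimension in the classical case. The moment bounds in \cite{LT} involve constants of size $C^{q^2}$ for the $2q$-th moment, which is too large to see logarithmic factors. We obtain the exact order of decay.

\begin{theorem}\label{rate}
Let $n=d=1$ and $0<H<1$, and let $\mu$ be the lift of Lebesgue measure on $[0,1]$ to the graph of $B$. Almost surely,
$$0<\limsup_{|\zeta|\to\infty}\ |\widehat\mu(\zeta)|\sqrt{\frac{|\zeta|}{\log|\zeta|}}<\infty.$$
\end{theorem}

For $H=1/2$, the upper bound here is the theorem of \cite{FS}.

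Finally, we turn to the two questions in \cite[Section 4]{FOS}. Given a closed set $E\subset[0,1]$, is every $s\in[0,\Fd E]$ the Fourier dimension of the graph of some $f\in C(E)$? And what is this dimension for a prevalent $f\in C(E)$? Recall from \cite{HSY} that a subset of $C(E)$ is \emph{shy} if it lies in a Borel set all of whose translates are null for some compactly supported probability measure. It is \emph{prevalent} if its complement is shy. A set containing a translate of every compact set is clearly not shy; this criterion is used, for example, in \cite{Do}.

\begin{theorem}\label{prevalent}
Let $E\subset[0,1]$ be non-empty and closed, and let $0\le s\le\Fd E$. For every compact set $\cK\subset C(E)$ there is $f\in C(E)$ such that
$$\Fd G_{f+g}=s\qquad\text{for all } g\in\cK.$$
In particular, every such $s$ is attained on a non-shy set of functions. If $\Fd E>0$, then no value of the Fourier dimension is prevalent.
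\end{theorem}

By contrast, the Hausdorff dimension of the graph does have a prevalent value \cite{BH}. Taking $\cK=\{0,-h\}$ gives a decomposition in the spirit of Mauldin and Williams \cite{MW}.

\begin{corollary}
For $E$ and $s$ as above, every $h\in C(E)$ is the sum of two continuous functions whose graphs have Fourier dimension $s$.
\end{corollary}

\section{Notation}

We write $e(t)=e^{2\pi it}$, $\br{\zeta}=1+|\zeta|$ and $\widehat\mu(\zeta)=\int e(-\zeta\cdot x)\,d\mu(x)$. Frequencies in $\R^{n+d}$ are split as $\zeta=(\xi,\eta)\in\R^n\times\R^d$. The set of Borel probability measures concentrated on $K$ is $\cP(K)$. The \emph{lift} of $\sigma\in\cP(E)$ to $G_f$ is its image under $x\mapsto(x,f(x))$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$. \emph{Fractional Brownian motion} is the continuous centred Gaussian field with independent coordinates $B_j$ satisfying $B_j(0)=0$ and $\EE|B_j(x)-B_j(x')|^2=|x-x'|^{2H}$.

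If $\phi$ is doubling, then there is $D\in\N$ such that
\begin{equation}\label{doubling}
\phi(r)\lesssim a^D\phi(r')\qquad\text{whenever } a\ge1\text{ and }\br{r'}\le a\br{r}.
\end{equation}
Suppose that $\mu$ is a compactly supported measure with $|\widehat\mu(\zeta)|\lesssim\phi(|\zeta|)$. Then, for some $A\in\N$ and all smooth functions $\rho$,
\begin{equation}\label{local}
|\widehat{\rho\mu}(\zeta)|\lesssim\|\rho\|_{C^A}\,\phi(|\zeta|),
\end{equation}
with the norm taken on a fixed ball containing $\spt\mu$ in its interior. To see this, cut $\rho$ off and apply \eqref{doubling} in $\widehat\rho*\widehat\mu$. We also use the elementary estimate
\begin{equation}\label{conv}
\int_{\R^n}\br{v}^{-2n}|w-v|^{-s}\,dv\lesssim\br{w}^{-s},\qquad 0\le s<n,
\end{equation}
which follows by separating the region $|w-v|<|w|/2$.

\section{Proofs}

\subsection{Proof of Theorem \ref{threshold}}

It is trivial that (ii) implies (i). Assume that (i) holds, with any compact domain in $\R^n$, and that (iii) fails. By inner regularity we may take $f$ to be Borel, so that $\mu$ is the lift of its projection $\sigma$ to $\R^n$. Since $\widehat\sigma=\widehat\mu(\cdot,0)\in L^2$, the measure $\sigma$ has a density $w\in L^2$. For each $\eta$, the function $\widehat\mu(\cdot,\eta)$ is the Fourier transform of $e(-\eta\cdot f)w$. Hence
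$$0<\|w\|_2^2=\int|\widehat\mu(\xi,\eta)|^2\,d\xi\lesssim\int\phi(\max\{|\xi|,|\eta|\})^2\,d\xi.$$
The right-hand side tends to zero as $|\eta|\to\infty$, by dominated convergence. This contradiction proves that (i) implies (iii), and it also justifies \eqref{upper}.

For the remaining implication we use a construction that will serve again in Section \ref{prevalentProof}.

\begin{definition}
Let $\sigma\in\cP(E)$ and let $\phi$ be doubling. A family $\Theta\subset C(E)$ is \emph{$(\sigma,\phi)$-scattering} if for every tuple $z\in\Theta^m$, $m\ge0$, there is $A\in\N$ with the following property. For each $\delta>0$, some $\theta\in\Theta$ satisfies
\begin{equation}\label{scatter}
\Big|\int\rho(x,z(x))\,e(q\theta(x)-\xi\cdot x)\,d\sigma(x)\Big|\le\delta|q|^A\|\rho\|_{C^A}\,\phi(|\xi|)
\end{equation}
for all $\rho\in C_c^\infty(\R^{n+m})$, $q\in\Z\setminus\{0\}$ and $\xi\in\R^n$.
\end{definition}

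\begin{lemma}\label{construct}
Suppose that $\phi$ is doubling, that $|\widehat\sigma(\xi)|\lesssim\phi(|\xi|)$, and that a $(\sigma,\phi)$-scattering family exists. Let $\cK\subset C(E,\R^d)$ be compact and let $\epsilon>0$. Then there is $f\in C(E,\R^d)$, with all coordinates bounded by $4\epsilon$, such that for every $g\in\cK$ some $\mu\in\cP(G_{f+g})$ satisfies $|\widehat\mu(\zeta)|\lesssim\phi(|\zeta|)$.
\end{lemma}

\begin{lemma}\label{radial}
Let $\phi$ be regular and satisfy {\rm(iii)}. Let $\sigma$ be a probability measure with density $w\in C_c^\infty((0,1)^n)$. Then the smooth functions on $[0,1]^n$ form a $(\sigma,\phi)$-scattering family.
\end{lemma}

The measure in Lemma \ref{radial} satisfies $|\widehat\sigma(\xi)|\lesssim\br{\xi}^{-D}\lesssim\phi(|\xi|)$. So the two lemmas, with $\cK=\{0\}$, show that (iii) implies (ii).

\begin{proof}[Proof of Lemma \ref{construct}]
By a \emph{density} we mean a function $p(x,y)=\rho(x,z(x),y)$ on $E\times\R^d$, where $z\in\Theta^m$ and $\rho\in C_c^\infty(\R^{n+m+d})$ is non-negative. We write $\widehat p$ for the Fourier transform of the measure $p(x,y)\,d\sigma(x)\,dy$. We shall construct $f_j\in C(E,\R^d)$, numbers $a_{j,1},\dots,a_{j,d}>0$ and densities $p_{j,g}$, for $j\ge0$ and $g\in\cK$, such that:
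\begin{itemize}
\item[(a)] for each $j$, the set $\{p_{j,g}:g\in\cK\}$ is finite;
\item[(b)] if $p_{j,g}(x,y)>0$, then $|y_i-(f_j+g)_i(x)|\le a_{j,i}$ for $1\le i\le d$;
\item[(c)] $|\widehat p_{j+1,g}(\zeta)-\widehat p_{j,g}(\zeta)|\le2^{-j-2}\phi(|\zeta|)/\phi(0)$.
\end{itemize}

Start with $f_0=0$ and $a_{0,i}=\epsilon$. Let $p_{0,g}(x,y)=\beta(y-h(x))$, where $\beta$ is a smooth probability density supported in the ball of radius $\epsilon/2$, and $h$ is a smooth function within $\epsilon/2$ of $g$ on $E$. By compactness, finitely many functions $h$ suffice. We have $\widehat p_{0,g}(0)=1$ and, by \eqref{local} and \eqref{doubling},
$$|\widehat p_{0,g}(\zeta)|\lesssim|\widehat\beta(\eta)|\br{\eta}^A\phi(|\xi|)\lesssim\phi(|\zeta|).$$

Fix a smooth $1$-periodic function $b\ge0$ with mean one, supported within distance $1/100$ of $\Z$. Fix also a continuous $1$-periodic function $T$ with $|T|\le1/4$ and $T(v)=v$ for $|v|\le1/4$. Suppose that stage $j$ is complete. Let $i\equiv j\pmod d$, $a=a_{j,i}$ and $L=8a$. For each $g$, choose from a finite family a smooth function $h$ within $a/4$ of $(f_j+g)_i$ on $E$. With $\theta\in\Theta$ to be specified, put
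$$p_{j+1,g}(x,y)=p_{j,g}(x,y)\,b\Big(\theta(x)-\frac{y_i-h(x)}{L}\Big).$$
These are densities, and (a) holds. Define $f_{j+1}$ by adding $L\,T(\theta)$ to the $i$-th coordinate of $f_j$. Put $a_{j+1,i}=a/2$, and leave the other numbers $a_{j,i'}$ unchanged.

To check (b), suppose that $p_{j+1,g}(x,y)>0$ and let $v=(y_i-h(x))/L$. Then $|v|\le5/32$, and $\theta(x)\equiv v+u\pmod 1$ with $|u|\le1/100$. So $T(\theta(x))=v+u$, and
$$|y_i-(f_{j+1}+g)_i(x)|\le L|u|+a/4\le a/2.$$

To arrange (c), write the finitely many densities $p_{j,g}$ as $\rho(x,z(x),y)$ with a common tuple $z$, and let $A$ be the integer attached to $z$. Expanding $b$ in its Fourier series gives
$$\widehat p_{j+1,g}(\zeta)-\widehat p_{j,g}(\zeta)=\sum_{q\ne0}\widehat b(q)\int\rho_{q,\eta}(x,z(x))\,e(q\theta(x)-\xi\cdot x)\,d\sigma(x),$$
where
$$\rho_{q,\eta}(x,z)=e(qh(x)/L)\int\rho(x,z,y)\,e(-qy_i/L-\eta\cdot y)\,dy.$$
Integration by parts in $y$ shows that $\|\rho_{q,\eta}\|_{C^A}\lesssim|q|^{A+D}\br{\eta}^{-D}$. If $\theta$ satisfies \eqref{scatter}, the difference is therefore
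$$\lesssim\delta\sum_{q\ne0}|\widehat b(q)||q|^{2A+D}\br{\eta}^{-D}\phi(|\xi|)\lesssim\delta\,\phi(|\zeta|).$$
The constants do not depend on $\delta$, $\theta$ or $g$, so a small $\delta$ gives (c).

The $i$-th coordinate of $f_j$ changes by at most $2a_{j,i}$ each time that $a_{j,i}$ is halved. So $f_j$ converges uniformly to a function $f$ with coordinates bounded by $4\epsilon$. By (b) and (c), the measures $p_{j,g}\,d\sigma\,dy$ converge weakly to a measure on $G_{f+g}$. It has mass at least $1/2$, and its Fourier transform is $\lesssim\phi(|\zeta|)$. Normalising it completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{radial}]
Replacing $\phi(r)$ by a smooth average of $\phi(rv)$ over $1\le v\le2$, which is a comparable function, we may assume that $\phi$ is smooth on $(0,\infty)$. The tuple $z$ and the density $w$ are smooth and can be absorbed into $\rho$. So it suffices to find a smooth $\theta$ such that
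$$I:=\int\rho(x)\,e(q\theta(x)-\xi\cdot x)\,dx\quad\text{satisfies}\quad|I|\lesssim\delta|q|^D\|\rho\|_{C^A}\,\phi(|\xi|)$$
for $\rho\in C_c^\infty((0,1)^n)$, with $A$ and the implicit constant independent of $\delta$.

Let $N\ge2$ be large, and define $u(r)\ge N$ by
$$r=\delta^2\int_N^{u(r)}\phi(v)^2v^{n-1}\,dv.$$
By (iii), this defines a smooth increasing function for all $r\ge0$, and $u'=\delta^{-2}\phi(u)^{-2}u^{1-n}$. Let $U'=u$ and $x_0=(-1,0,\dots,0)$, and put $\theta(x)=U(|x-x_0|)$.

Write $R=|\xi|$, and use polar coordinates about $x_0$. Only radii $r\in[1,n+1]$ occur. By stationary phase on the sphere \cite[Chapter VIII]{St},
$$r^{n-1}\int_{S^{n-1}}\rho(x_0+r\omega)\,e(-r\xi\cdot\omega)\,d\omega=\br{R}^{-(n-1)/2}\sum_\pm a_\pm(r,\xi)\,e(\pm rR),$$
where $|a_\pm|+|\partial_ra_\pm|\lesssim\|\rho\|_{C^A}$ for some $A=A(n)$. (This is trivial if $n=1$ or $R\le1$.) Integrating by parts in $r$, we get
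\begin{equation}\label{polar}
|I|\lesssim\|\rho\|_{C^A}\br{R}^{-(n-1)/2}\sup_{J,\pm}\Big|\int_Je(qU(r)\pm rR)\,dr\Big|,
\end{equation}
where $J$ runs over the subintervals of $[1,n+1]$.

We use van der Corput's lemma \cite[Chapter VIII]{St}. An integral $\int_Je(\Phi)$ is $O(\lambda^{-1})$ if $\Phi'$ is monotone and $|\Phi'|\ge\lambda$, and it is $O(\lambda^{-1/2})$ if $|\Phi''|\ge\lambda$. Let $J_0$ be the subinterval of $J$ on which $R/2\le|q|u\le2R$. Off $J_0$, the monotone function $qu\pm R$ has modulus at least $\max\{N,R\}/2$. On $J_0$ we have $u\le2R$, and $\phi(u)\lesssim|q|^D\phi(R)$ by \eqref{doubling}. Hence $|qU''|^{-1/2}\lesssim\delta|q|^D\phi(R)R^{(n-1)/2}$ there. Now \eqref{polar} gives
$$|I|\lesssim\|\rho\|_{C^A}\Big(\delta|q|^D\phi(R)+\frac{\br{R}^{-(n-1)/2}}{\max\{N,R\}}\Big).$$
Since $R^{(n+1)/2}\phi(R)\to\infty$, the last fraction is at most $\delta\phi(R)$ for all $R\ge0$ once $N$ is large enough.
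\end{proof}

\subsection{Proof of Theorem \ref{fbm}}

Throughout this subsection and the next, we write
$$\Lambda=\Lambda(\zeta):=1+|\xi|+|\eta|^{1/H}\ge|\zeta|.$$

\begin{proposition}\label{moments}
Let $\sigma\in\cP(E)$ have decay $s\in(0,n)$, and let $\mu$ be its lift to the graph of $B$. Then, for every $p\ge2$,
$$\|\widehat\mu(\zeta)\|_{L^p(\PP)}\lesssim_p\Lambda^{-s/2}.$$
Almost surely, $\mu$ has decay $t$ for every $t<s$.
\end{proposition}

Theorem \ref{fbm} follows from \eqref{upper} and the proposition, by letting $s$ increase to $\Fd E$ along a sequence.

Before the proof we set up the martingale, using a standard white noise representation of $B$. Let $W$ be $\R^d$-valued white noise on $\R^n\times(0,\infty)$. Let $\psi\ne0$ be a real, smooth, radial function supported in the unit ball, and put $\psi_{\tau,u}(x)=\tau^{H-(n+1)/2}\psi((x-u)/\tau)$. For $0\le r\le1$, define
$$Y_r(x)=\int_{\tau>1}\big(\psi_{\tau,u}(x)-\psi_{\tau,u}(0)\big)\,W(du\,d\tau)+\int_{r<\tau\le1}\psi_{\tau,u}(x)\,W(du\,d\tau).$$
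Each coordinate of $Y_0(x)-Y_0(x')$ has variance
$$\int_0^\infty\tau^{2H-1}\|\psi(\cdot+(x-x')/\tau)-\psi\|_2^2\,d\tau,$$
which is a finite constant times $|x-x'|^{2H}$. After normalising $\psi$, we may thus take $B=Y_0-Y_0(0)$. For $r>0$ the field $Y_r$ is smooth, and
\begin{equation}\label{deriv}
\EE|\partial^\alpha Y_r(x)|^2=C_\alpha r^{2H-2|\alpha|},\qquad|\alpha|\ge1.
\end{equation}

Fix $\zeta$, and abbreviate $a=a(r)=|\eta|r^H$ and $c=\pi^2\|\psi\|_2^2/H$. The conditional expectation of $e(-\eta\cdot Y_0(x))$, given the noise at scales larger than $r$, is $e^{-ca^2}e(-\eta\cdot Y_r(x))$. Hence
$$M_r:=e^{-ca^2}\int e(-\eta\cdot Y_r(x)-\xi\cdot x)\,d\sigma(x)$$
is a continuous martingale as $r$ decreases from $1$ to $0$, and $|M_0|=|\widehat\mu(\zeta)|$. It\^o's formula and the stochastic Fubini theorem give
$$M_0-M_1=-2\pi i\int_{0<r\le1}r^{H-(n+1)/2}e^{-ca^2}J(r,u)\,\eta\cdot W(du\,dr),$$
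where the It\^o integral is taken in the direction of decreasing $r$, and
$$J(r,u)=\int\psi\Big(\frac{x-u}{r}\Big)\,e(-\eta\cdot Y_r(x)-\xi\cdot x)\,d\sigma(x).$$
So the quadratic variations of the real and imaginary parts of $M$ add up to
\begin{equation}\label{Q}
Q=4\pi^2\int_0^1a^2e^{-2ca^2}\,r^{-n}\int|J(r,u)|^2\,du\,\frac{dr}{r}.
\end{equation}

We record three simple facts. First, for $0<r\le1$,
\begin{equation}\label{Lambda}
(|\xi|+1/r)^{-1}\le\Lambda^{-1}(1+a^{1/H}).
\end{equation}
Second, the function $\Omega(a):=a^2e^{-2ca^2}(1+a)^{2n}(1+a^{1/H})^n$ is bounded, and
\begin{equation}\label{Omega}
\int_0^1\Omega(a(r))\,\frac{dr}{r}\le\frac1H\int_0^\infty\Omega(a)\,\frac{da}{a}<\infty.
\end{equation}
Third, if $\sigma$ has decay $s$, then \eqref{local} with $\rho=e(-\eta\cdot Y_1)$ gives
\begin{equation}\label{M1}
|M_1|\lesssim\Xi\,e^{-c|\eta|^2}\br{\eta}^A\br{\xi}^{-s/2}\lesssim\Xi\,\Lambda^{-s/2}.
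\end{equation}
Here $\Xi=(1+\|\nabla Y_1\|_{C^A})^A$, with the norm taken on a fixed ball. This random variable does not depend on $\zeta$, and it has finite moments of all orders.

\begin{proof}[Proof of Proposition \ref{moments}]
Let
$$Z(r,u)=\max_{1\le|\alpha|\le n}\ \sup_{|x-u|\le r}r^{|\alpha|-H}|\partial^\alpha Y_r(x)|.$$
By \eqref{deriv} and the Sobolev embedding on the rescaled ball, every moment of $Z(r,u)$ is bounded uniformly in $r$ and $u$. The function $F(v)=\psi(v)e(-\eta\cdot Y_r(u+rv))$ is supported in the unit ball, and
$$\|F\|_{C^n}\lesssim(1+a)^n(1+Z(r,u))^n.$$
Fix $\chi\in C_c^\infty(\R^n)$ equal to one on the unit ball. Fourier inversion for $F$ gives $J(r,u)=\int\widehat F(k)\,m(r,u,k)\,dk$, where
$$m(r,u,k)=\int\chi\Big(\frac{x-u}r\Big)\,e\Big(k\cdot\frac{x-u}r-\xi\cdot x\Big)\,d\sigma(x).$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{J}
|J(r,u)|^2\lesssim(1+a)^{2n}(1+Z(r,u))^{2n}S(r,u),
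\end{equation}
where $S(r,u):=\int\br{k}^{-2n}|m(r,u,k)|^2\,dk$. The point of this estimate is that $S$ is not random.

The Fourier transform of $m(r,\cdot,k)$ at $v$ is $r^n\widehat\chi(-rv-k)\widehat\sigma(\xi+v)$. So Plancherel's theorem and \eqref{conv} yield
\begin{align*}
\int S(r,u)\,du&=r^{2n}\iint\br{k}^{-2n}|\widehat\chi(-rv-k)|^2|\widehat\sigma(\xi+v)|^2\,dk\,dv\\
&\lesssim r^{2n}\int\br{rv}^{-2n}|\xi+v|^{-s}\,dv\lesssim r^n(|\xi|+1/r)^{-s}.
\end{align*}
Insert \eqref{J} into \eqref{Q}, and use Minkowski's inequality, \eqref{Lambda} and \eqref{Omega}. This gives
$$\|Q\|_{L^{p/2}(\PP)}\lesssim_p\Lambda^{-s}\int_0^1\Omega(a(r))\,\frac{dr}r\lesssim\Lambda^{-s}.$$
The Burkholder--Davis--Gundy inequality \cite[Chapter IV]{RY} and \eqref{M1} now prove the moment bound.

The almost sure statement follows by the usual argument of Kahane \cite{Ka}. Fix $t<s$, and take a $2^{-kn}$-net of $\{2^k\le|\zeta|<2^{k+1}\}$ with $2^{O(k)}$ points. At each of them, $\PP(|\widehat\mu(\zeta)|>2^{-kt/2})\lesssim_p2^{-kp(s-t)/2}$. Taking $p$ large, the Borel--Cantelli lemma shows that almost surely $|\widehat\mu|\le2^{-kt/2}$ on the whole net for all large $k$. Since $\mu$ has compact support, $\widehat\mu$ is Lipschitz, and so $\mu$ has decay $t$.
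\end{proof}

\subsection{Proof of Theorem \ref{rate}}

We keep the preceding notation, with $n=d=1$ and $\sigma$ equal to Lebesgue measure on $[0,1]$. The upper bound in the theorem follows from Proposition \ref{logupper}, and the lower bound is Proposition \ref{loglower}.

\begin{proposition}\label{logupper}
Almost surely, $|\widehat\mu(\zeta)|\lesssim\sqrt{\log(1+\Lambda)/\Lambda}$ for all $\zeta$, with a random constant.
\end{proposition}

\begin{proof}
The integral $J(r,u)$ vanishes unless $u\in[-1,2]$. The trivial bound and one integration by parts give
$$|J(r,u)|\lesssim(|\xi|+1/r)^{-1}\Big(1+|\eta|\int_{[0,1]\cap[u-r,u+r]}|Y_r'|\Big).$$
Put $V(r)=r^{2-2H}\int_0^1|Y_r'|^2$. By the Cauchy--Schwarz inequality,
$$r^{-1}\int|J(r,u)|^2\,du\lesssim(|\xi|+1/r)^{-1}(1+a^2V(r)).$$
By \eqref{deriv}, $\EE V(r)$ is constant. Therefore \eqref{Q}, \eqref{Lambda} and \eqref{Omega} show that, with a deterministic constant,
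\begin{equation}\label{Qpath}
Q\lesssim(1+\Gamma)\Lambda^{-1},\qquad\text{where }\Gamma:=\int_0^1|V(r)-\EE V(r)|\,\frac{dr}r.
\end{equation}

Only scales $\tau\ge\max\{r,|x-x'|/2\}$ contribute to the covariance of $Y_r'(x)$ and $Y_r'(x')$. So this covariance is $O(\max\{r,|x-x'|\}^{2H-2})$. The variables are Gaussian, and hence
$$\operatorname{Var}V(r)\lesssim\int_0^1\!\!\int_0^1\min\Big\{1,\frac r{|x-x'|}\Big\}^{4-4H}dx\,dx'\lesssim r^{1-H}.$$
Thus $\EE\Gamma<\infty$. Note that $\Gamma$ does not depend on $\zeta$.

The exponential inequality for continuous martingales \cite[Chapter IV]{RY} gives
$$\PP(|M_0-M_1|>y,\ Q\le v)\le4e^{-y^2/(4v)}.$$
Fix $m\in\N$, and take a $2^{-k}$-net of $\{2^{k-1}\le\Lambda<2^k\}$ with $O(2^{4k})$ points. By \eqref{Qpath}, if $C_m$ is large enough, then at each of these points
$$\PP\big(|M_0-M_1|>C_m\sqrt{k2^{-k}},\ \Gamma\le m\big)\le4\cdot2^{-5k}.$$
The Borel--Cantelli lemma, \eqref{M1} with $s=1$, and the Lipschitz continuity of $\widehat\mu$ prove the claim almost surely on $\{\Gamma\le m\}$. Now let $m\to\infty$.
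\end{proof}

\begin{proposition}\label{loglower}
Almost surely, the upper limit in Theorem \ref{rate} is positive.
\end{proposition}

\begin{proof}
Let $\gamma\in C_c^\infty((0,1))$ be a real function with $\int\gamma=0$, to be chosen below. For $R\in\N$, consider the trigonometric polynomial
$$P_R(\vartheta)=\sum_{j=0}^{R-1}e(-j\vartheta)\int\gamma(x-j)\,e(-R^HB(x/R))\,dx.$$
Poisson summation gives
$$P_R(\vartheta)=R\sum_{l\in\Z}\widehat\gamma(l-\vartheta)\,\widehat\mu((\vartheta-l)R,R^H).$$
Suppose that $|\widehat\mu(\zeta)|\le\epsilon\sqrt{\log|\zeta|/|\zeta|}$ for $|\zeta|\ge R^H$. Then $|\widehat\mu(vR,R^H)|\le\epsilon\sqrt{\log(R\br v)/(R|v|)}$. Since $|\widehat\gamma(v)|\lesssim|v|\br v^{-3}$, it follows that $\|P_R\|_\infty\lesssim\epsilon\sqrt{R\log R}$. It therefore suffices to find $c_1>0$ such that
\begin{equation}\label{goal}
\PP\big(\|P_R\|_\infty\ge c_1\sqrt{R\log R}\big)\to1\qquad\text{as } R\to\infty.
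\end{equation}
By self-similarity, we may replace $R^HB(x/R)$ by $Y_0(x)$ without changing the law of $\|P_R\|_\infty$.

Let $X_j(x)$ be the integral of $\psi_{\tau,u}(x)$ against $W$ over the box $[j+\frac13,j+\frac23]\times(0,\frac13)$. Then $X_j$ vanishes outside $(j,j+1)$ and is independent of $Y_0-X_j$. Multiply the noise in these boxes by independent uniform signs $\epsilon_j$. This preserves the law of $W$, and it turns the $j$-th coefficient of $P_R$ into $\alpha_j+\epsilon_j\beta_j$, where $\alpha_j$ and $\beta_j$ depend only on $W$, and
$$\beta_j=-i\int\gamma(x-j)\,e(-(Y_0-X_j)(x))\sin(2\pi X_j(x))\,dx.$$

We have $\EE[\beta_0X_0(1/2)]=-i\int\gamma h$, where
$$h(x)=\EE\big[e(-(Y_0-X_0)(x))\big]\cdot\EE\big[X_0(1/2)\sin(2\pi X_0(x))\big].$$
The function $h$ is continuous, with $h(0)=0<h(1/2)$. So we can choose $\gamma$ with $\int\gamma=0$ and $\int\gamma h\ne0$, and then $\EE|\beta_0|>0$. The number $|\beta_j|$ depends only on $X_j$ and on increments of $Y_0$. It is thus a fixed function of the noise shifted by $j$, and the ergodic theorem gives
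\begin{equation}\label{ergodic}
\frac1R\sum_{j=0}^{R-1}|\beta_j|\to\EE|\beta_0|>0\qquad\text{almost surely.}
\end{equation}

Now condition on $W$, and write $\EE_\epsilon$ for the expectation over the signs. For a finitely supported sequence $b$, put $\|b\|_*=\EE_\epsilon\|\sum_j\epsilon_jb_je(-j\vartheta)\|_\infty$. This norm is invariant under shifts of $b$. By the contraction principle \cite{Ka}, $\|b\|_*\le2\|b'\|_*$ whenever $|b_j|\le|b'_j|$ for all $j$. By a theorem of Salem and Zygmund \cite{SZ}, $\|\mathbf 1_{[0,R)}\|_*\gtrsim\sqrt{R\log R}$.

Let $b=(|\beta_j|)_{0\le j<R}$. The sum of the shifts of $b$ by all $l$ with $|l|<R$ dominates $(\sum_jb_j)\mathbf 1_{[0,R)}$. Using also the symmetry of the signs to discard the $\alpha_j$, we obtain
$$\EE_\epsilon\|P_R\|_\infty\ge\tfrac12\|b\|_*\gtrsim\frac1R\sum_{j=0}^{R-1}|\beta_j|\cdot\sqrt{R\log R}.$$
Changing one sign changes $\|P_R\|_\infty$ by at most $2\|\gamma\|_1$. So its conditional variance is $O(R)$, by the Efron--Stein inequality. Chebyshev's inequality and \eqref{ergodic} now prove \eqref{goal}.
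\end{proof}

\subsection{Proof of Theorem \ref{prevalent}}\label{prevalentProof}

The proof combines three lemmas. In each of them $E\subset[0,1]$ is an arbitrary non-empty closed set, and $\cK\subset C(E)$ is compact.

\begin{lemma}\label{subset}
If $0\le s\le\Fd E$, then some non-empty closed set $F\subset E$ has $\Fd F=s$.
\end{lemma}

\begin{lemma}\label{full}
There is $f\in C(E)$ such that $\Fd G_{f+g}=\Fd E$ for all $g\in\cK$.
\end{lemma}

\begin{lemma}\label{zero}
The functions $f\in C(E)$ such that $\Fd G_{f+g}=0$ for all $g\in\cK$ form a residual set.
\end{lemma}

We first deduce the theorem. Take $F$ from Lemma \ref{subset}, and take $f_0\in C(F)$ from Lemma \ref{full} applied to $F$ and $\cK|_F$. The extensions of $f_0$ to $E$ form a non-empty closed subset $\mathcal X$ of $C(E)$. Put $F_k=\{x\in E:\dist(x,F)\ge1/k\}$. When $F_k\neq\emptyset$, the restriction map $\mathcal X\to C(F_k)$ is continuous, and it is open by Tietze's theorem. By Lemma \ref{zero} and Baire's theorem, there is thus $f\in\mathcal X$ such that the graph of $f+g$ over $F_k$ has Fourier dimension zero for all such $k$ and all $g\in\cK$.

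Suppose that $\mu\in\cP(G_{f+g})$ has decay $t>0$. If $\mu$ had mass over $E\setminus F$, then multiplying it by a smooth bump would give, by \eqref{local}, a non-zero measure with decay $t$ on the graph over some $F_k$. So $\mu$ lives on the graph over $F$, and $\Fd G_{f+g}=\Fd G_{f_0+g|_F}=s$, as required.

\begin{proof}[Proof of Lemma \ref{subset}]
For $s=0$ take a point, and for $s=\Fd E$ take $E$. Otherwise fix $t\in(s,\Fd E)$ and $\sigma_0\in\cP(E)$ with decay $t$. For large $R$, put $\delta=R^{-s/2}$ and $N=\delta R$. For $\beta\in C_c^\infty(\R)$, write
$$\beta_R(x)=\sum_{k\in\Z}\beta\Big(\frac{Nx-k}\delta\Big)=\sum_{k\in\Z}\delta\widehat\beta(\delta k)\,e(kNx).$$
If a measure $\nu$ has decay $t$, then
\begin{equation}\label{remove}
|\widehat{\beta_R\nu}(\xi)|\lesssim_{\nu,\beta}\delta\sum_k\br{\delta k}^{-2}\br{\xi-kN}^{-t/2}\lesssim(R+|\xi|)^{-s/2}.
\end{equation}
Indeed, the integer $k$ nearest to $\xi/N$ contributes $O(\delta\br{\xi/R}^{-2})$. The remaining terms are bounded by a constant times $R^{-t/2}\int\br v^{-2}|\xi/R-v|^{-t/2}\,dv$, to which \eqref{conv} applies.

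Fix $\beta\in C_c^\infty((-2,2))$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. Define $\sigma_j=(1-\beta_{R_j})\sigma_{j-1}$ for a rapidly increasing sequence $R_j$. Each $\sigma_j$ is non-negative, and it has decay $t$ by \eqref{local}. By \eqref{remove}, we can choose $R_j$ so large that
$$|\widehat\sigma_j(\xi)-\widehat\sigma_{j-1}(\xi)|\le2^{-j-1}\br\xi^{-(1-1/j)s/2}.$$
The weak limit of $\sigma_j$ has mass at least $1/2$, and it has decay $s'$ for every $s'<s$. It is supported on
$$F=\{x\in E:\dist(N_jx,\Z)\ge\delta_j\text{ for all } j\},$$
where $N_j,\delta_j$ correspond to $R_j$. Hence $\Fd F\ge s$.

For the reverse inequality we test against a bump placed in the gaps, as in \cite{EPS}. Let $\nu\in\cP(F)$ have decay $t'\le1$, and let $\gamma\in C_c^\infty((-1,1))$ have integral one. Then $\int\gamma_{R_j}\,d\nu=0$, and so
$$R_j^{-s/2}=\delta_j\lesssim\sum_{k\ne0}\delta_j\br{\delta_jk}^{-2}|kN_j|^{-t'/2}\lesssim R_j^{-t'/2}.$$
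Letting $j\to\infty$ gives $t'\le s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{full}]
By \eqref{upper}, we need only a lower bound, and we may assume that $\Fd E>0$.

Let $\sigma\in\cP(E)$ have decay $t<1$, let $0<s<t'<t$, and put $\phi(r)=\br r^{-s/2}$. We claim that a $(\sigma,\phi)$-scattering family exists. Let $B_1,B_2,\dots$ be independent Brownian motions. By Proposition \ref{moments}, we can fix sample paths such that, for every $m$, the lift $\sigma_m$ of $\sigma$ to the graph of $(B_1,\dots,B_m)$ has decay $t'$. Put $\Theta=\{NB_j:N,j\in\N\}$. If a tuple $z$ involves only $B_1,\dots,B_m$, take $\theta=NB_{m+1}$. The integral in \eqref{scatter} is then the Fourier transform of a smooth multiple of $\sigma_{m+1}$ at $(\xi,0,\dots,0,-qN)$. By \eqref{local}, it is
$$\lesssim_z\|\rho\|_{C^A}(|\xi|+N)^{-t'/2}\le N^{-(t'-s)/2}\|\rho\|_{C^A}\,\phi(|\xi|).$$
Taking $N$ large proves the claim.

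Now choose $0<s_k<t_k<\Fd E$ with $s_k\to\Fd E$, and measures $\nu_k\in\cP(E)$ with decay $t_k$. They have no atoms, so we can pick distinct points $x_k\in\spt\nu_k$. Passing to a subsequence, we may assume that $x_k$ converges to a point $x_\infty$ different from every $x_k$. Choose disjoint closed intervals $I_k\not\ni x_\infty$, centred at $x_k$, with lengths tending to zero. By \eqref{local}, each set $E\cap I_k$ carries a probability measure with decay $t_k$.

By the claim and Lemma \ref{construct}, there is $f_k\in C(E\cap I_k)$ with $\|f_k\|_\infty\le1/k$ such that, for all $g\in\cK$, the graph of $f_k+g$ carries a probability measure with decay $s_k$. Put $f=f_k$ on $E\cap I_k$ and $f(x_\infty)=0$. This is a continuous function on a closed subset of $E$, and any continuous extension to $E$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zero}]
We adapt the category argument of \cite[Theorem 1.2]{FOS}, with a sawtooth in place of the staircase used there. For $m\in\N$, let $\mathcal A_m$ be the set of $f\in C(E)$ for which there are $g\in\cK$ and $\mu\in\cP(G_{f+g})$ with
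\begin{equation}\label{Am}
|\widehat\mu(\zeta)|\le|\zeta|^{-1/m}\qquad\text{for }|\zeta|\ge m.
\end{equation}
If $\Fd G_{f+g}>0$ for some $g\in\cK$, then $f$ lies in some $\mathcal A_m$. Each $\mathcal A_m$ is closed, by the compactness of $\cK$ and the weak compactness of measures. It remains to show that $\mathcal A_m$ has empty interior.

Let $T$ be a continuous $1$-periodic function with $|T|\le1$ and $T(v)=v$ on $[\frac1{100},\frac{99}{100}]$. Given $f\in C(E)$ and $\epsilon>0$, put $f_N(x)=f(x)+\epsilon T(Nx)$. We claim that $f_N\notin\mathcal A_m$ for large $N$. By compactness, there is a finite family of trigonometric polynomials of period $2$ such that every function $e((f+g)/\epsilon)$, $g\in\cK$, is within $1/4$ of one of them on $E$.

Suppose that $\mu\in\cP(G_{f_N+g})$ satisfies \eqref{Am}, and let $P$ be the polynomial corresponding to $g$. By \eqref{Am},
$$I:=\int P(x)\,e(Nx-y/\epsilon)\,d\mu(x,y)$$
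tends to zero as $N\to\infty$, uniformly in $g$ and $\mu$. The indicator function of $\{v:\dist(v,\Z)<1/100\}$ is majorised by a $1$-periodic trigonometric polynomial with mean $1/10$. So \eqref{Am} also shows that, for large $N$, the set where $\dist(Nx,\Z)<1/100$ has $\mu$-measure at most $1/5$. Off this set, the integrand in $I$ equals $P(x)e(-(f+g)(x)/\epsilon)$ on the graph, which is within $1/4$ of $1$. Hence
$$\operatorname{Re}I\ge\frac34\cdot\frac45-\frac54\cdot\frac15>\frac13,$$
which is impossible for large $N$.
\end{proof}

\section{Extensions and open questions}

\subsection{Irregular majorants}\label{regularity}

The equivalence in Theorem \ref{threshold} fails if $\phi$ is merely non-increasing; compare \cite{Ko} for the circle. Let $n=1$, $R_1=1$ and $R_{k+1}=e^{2R_k}$. Put $\phi=1$ on $[0,1)$ and $\phi=e^{-R_k}$ on $[R_k,R_{k+1})$. Then
$$\int_1^\infty\phi(r)^2\,dr=\infty\qquad\text{and}\qquad\int_1^\infty\frac{\log\phi(r)}{r^2}\,dr=-\infty.$$
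The Fourier transform of a probability measure on $[0,1]$ has a convergent logarithmic integral \cite[Chapter III]{Koo}. So $\widehat\mu(\cdot,0)$ cannot be dominated by a multiple of $\phi$ for any probability measure $\mu$ on a graph over $[0,1]$.

This example is not doubling. We used the condition $r^{(n+1)/2}\phi(r)\to\infty$ only in the last line of the proof of Lemma \ref{radial}, and we have not been able to remove it.

\begin{question}
Does Theorem \ref{threshold} hold for every doubling function $\phi$?
\end{question}

\subsection{Typical graphs}

For a typical $f\in C[0,1]$, it is shown in \cite[Theorem 1.2]{FOS} that $\limsup_{|\zeta|\to\infty}|\widehat\mu(\zeta)|\ge1/5$ for all $\mu\in\cP(G_f)$. Lemma \ref{zero} makes the resulting dimension statement uniform over compact families of perturbations, but it says nothing about the constant.

\begin{question}
What is the largest constant that can replace $1/5$?
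\end{question}

\begin{thebibliography}{99}

\bibitem{BH} F. Bayart and Y. Heurteaux, On the Hausdorff dimension of graphs of prevalent continuous functions on compact sets, in \emph{Further Developments in Fractals and Related Fields}, Birkh\"auser, 2013, 25--34.

\bibitem{Do} R. Dougherty, Examples of non-shy sets, \emph{Fund. Math.} 144 (1994), 73--88.

\bibitem{EPS} F. Ekstr\"om, T. Persson and J. Schmeling, On the Fourier dimension and a modification, \emph{J. Fractal Geom.} 2 (2015), 309--337.

\bibitem{Fr} J. M. Fraser, Quantitative flatness and obstructions in Fourier analysis, arXiv:2606.13170.

\bibitem{FdO} J. M. Fraser and A. E. de Orellana, Fourier restriction for the additive Brownian sheet, arXiv:2601.05802.

\bibitem{FOS} J. M. Fraser, T. Orponen and T. Sahlsten, On Fourier analytic properties of graphs, \emph{Int. Math. Res. Not.} 2014, no. 10, 2730--2745.

\bibitem{FS} J. M. Fraser and T. Sahlsten, On the Fourier analytic structure of the Brownian graph, \emph{Anal. PDE} 11 (2018), 115--132.

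\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{IM} O. S. Ivashev-Musatov, On the coefficients of trigonometric null-series, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 21 (1957), 559--578.

\bibitem{Ka} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Koo} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{Ko} T. W. K\"orner, On the theorem of Iva\v sev-Musatov I, \emph{Ann. Inst. Fourier} 27 (1977), no. 3, 97--115; III, \emph{Proc. London Math. Soc.} 53 (1986), 143--192.

\bibitem{LL} C.-K. Lai and C. Y. Lee, Fourier dimension of the graph of fractional Brownian motion with $H\ge1/2$, arXiv:2502.09032.

\bibitem{LT} C. Y. Lee and S. Tindel, On the Fourier dimension of fractional Brownian graphs, arXiv:2510.09818.

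\bibitem{MW} R. D. Mauldin and S. C. Williams, On the Hausdorff dimension of some graphs, \emph{Trans. Amer. Math. Soc.} 298 (1986), 793--803.

\bibitem{OV} M.-A. Orsoni and W. Verreault, Fourier decay of Gaussian multiplicative chaos and boundary geometry, arXiv:2609.11761.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SZ} R. Salem and A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} 91 (1954), 245--301.

\bibitem{SS} P. Shmerkin and V. Suomala, Spatially independent martingales, intersections, and applications, \emph{Mem. Amer. Math. Soc.} 251 (2018), no. 1195.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
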